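\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[all]{xy}
\usepackage[hidelinks]{hyperref}

\newtheoremstyle{repeat}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#3, repeated}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}
\newtheorem{exam}[theo]{Example}
\theoremstyle{repeat}
\newtheorem*{repeated-theorem}{Repeat}

\newcommand\NSOP{\operatorname{NSOP}}
\newcommand\Set{\mathbf{Set}}
\newcommand\cc{\mathcal{C}}
\newcommand\ce{\mathcal{E}}
\newcommand\ck{\mathcal{K}}
\newcommand\cm{\mathcal{M}}
\newcommand\cp{\mathcal{P}}
\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\nf{\mathop{\mathpalette\Ind{}}}

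\title[A short proof that pullback squares give independence]{A short proof that pullback squares give unstable independence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{18C35 (Primary), 03C45, 03C48 (Secondary)}
\keywords{accessible category; locally multipresentable category; simple independence; NSOP$_1$-like independence; canonicity}

\begin{document}

\begin{abstract}
Kamsma and Rosick\'y showed that the pullback squares in a suitable class of monomorphisms of a locally finitely (multi)presentable category form an NSOP$_1$-like or simple independence relation. We give a short proof. Its main step is that an object $K \to L$ of the category of pullback squares is $\lambda$-presentable as soon as $L$ is, however large $K$ may be. This removes all cardinal estimates and preserves the index of accessibility. We also derive canonicity directly from the axioms, and find that the existence axiom for isi-forking is not needed for it.
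\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Several dividing lines in model theory can be recognized by the independence relations that they support. Forking plays this role for stable theories \cite{Sh} and for simple theories \cite{KP}, and Kim-independence plays it for NSOP$_1$ theories \cite{KaR}. The properties of these relations can be stated without formulas, so they make sense in accessible categories. Lieberman, Rosick\'y and Vasey developed this idea in the stable case \cite{LRV, LRV1}, and Kamsma in the simple and NSOP$_1$ cases \cite{K, K1}.

Kamsma and Rosick\'y \cite{KR} found a general source of such relations. They give conditions on a class $\cm$ of monomorphisms in a category $\ck$ under which the pullback squares form an NSOP$_1$-like, or even simple, independence relation on the subcategory $\ck_\cm$ with morphisms $\cm$. Most of the axioms are either formal properties of pullbacks or are built into the conditions on $\cm$. The work lies in showing that the category $\cp$, with the members of $\cm$ as objects and the pullback squares as morphisms, is accessible.

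We know of three earlier arguments for this. The one in \cite{KR} writes the codomain of $K \to L$ as a colimit of small objects $L_i$, and then has to make the intersections $K \cap L_i$ small too. This takes two enlargements of the cardinal and two theorems of Makkai and Par\'e \cite{MP} on sharp inequality. In \cite[Section 3]{LRV1}, for categories with effective unions, the same intersections are bounded using the fact that accessible functors preserve arbitrarily large presentability ranks. Finally, \cite[Theorem 3.4]{KR1} lifts accessibility along functors. It can be applied to an underlying set functor, and it rests on the Limit Theorem \cite[Theorem 5.1.6]{MP}.

We keep the intersections $K \cap L_i$, and observe that their size does not matter. A morphism of $\cp$ is just a morphism of codomains along which one subobject pulls back to the other. Hence any factorization of the morphism of codomains is already a factorization in $\cp$, much as in a slice category. The resulting proof, Proposition \ref{key}, uses only the definition of an accessible category and the distributivity of intersections over unions.

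\textbf{Main results.}
The terminology is that of \cite{KR}, and is recalled below.

\begin{theo}\label{nsop}
Let $\cm$ be a multicubic, continuous and accessible class of monomorphisms in a locally finitely multipresentable category $\ck$. The pullback squares form an $\NSOP_1$-like independence relation on $\ck_\cm$. Moreover, if $\ck_\cm$ is $\lambda$-accessible then so is $\cp$.
\end{theo}

\begin{theo}\label{simple}
Let $\cm$ be a strongly multicubic and continuous class of monomorphisms in a locally finitely multipresentable category $\ck$. If $\cm$ is accessible, or if $\ck$ is locally finitely presentable, then the pullback squares form a simple independence relation on $\ck_\cm$.
\end{theo}

In a locally finitely presentable category, multicubic means cubic. So Theorem \ref{nsop} contains \cite[Theorems 1.1 and 1.3]{KR}, and Theorem \ref{simple} consists of \cite[Theorems 1.2 and 1.4]{KR}. The statement about $\lambda$ is an addition.

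The remaining main result of \cite{KR}, its Corollary 1.5, is that the relation is canonical in three of these four cases. Its proof translates squares into triples of subobjects, verifies the existence axiom for isi-forking, and applies the canonicity theorems of \cite{K1}. We replace all of this by a direct comparison of two independence relations.

\begin{theo}\label{canonicity}
Any two $\NSOP_1$-like independence relations on an AECat coincide.
\end{theo}

\begin{coro}\label{canonical}
In Theorems \ref{nsop} and \ref{simple}, the pullback squares form the only $\NSOP_1$-like independence relation on $\ck_\cm$.
\end{coro}

As far as we know, Theorem \ref{canonicity} was previously available only when the existence axiom holds or one of the relations is simple (see \cite[Fact 2.6]{KR1}). Corollary \ref{canonical} includes the case of \cite[Theorem 1.3]{KR}, for which canonicity was left unsettled there.

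\section{Independence relations on AECats}
We use the definitions of \cite{KR, KR1}, and refer to \cite{AR} for accessible categories. An \emph{AECat} is an accessible category that has directed colimits and whose morphisms are all monomorphisms.

\begin{defi}
An \emph{independence relation} $\nf$ on a category $\cc$ is a class of commuting squares, closed under isomorphism. We write $A \nf_C^N B$ when the square
\[
\xymatrix@=1.2pc{
  A \ar[r] & N \\
  C \ar[r] \ar[u] & B \ar[u]
}
\]
belongs to it. Unnamed morphisms are the given ones or their composites. We consider the following properties.
\begin{description}
\item[Invariance] For any $N \to N'$, the statements $A \nf_C^N B$ and $A \nf_C^{N'} B$ are equivalent.
\item[Monotonicity] If $A \nf_C^N B$ and $C \to B$ factors as $C \to B' \to B$, then $A \nf_C^N B'$.
\item[Transitivity] If $A \nf_C^N B$ and $N \nf_B^{N'} D$, then $A \nf_C^{N'} D$.
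\item[Symmetry] If $A \nf_C^N B$, then $B \nf_C^N A$.
\item[Existence] Over every span $A \leftarrow C \to B$ there is an independent square.
\item[$3$-amalgamation] Suppose we are given $C \to A$, $C \to B$, $C \to D$ and squares
\[
A \nf_C^{N_1} B, \qquad A \nf_C^{N_2} D, \qquad B \nf_C^{N_3} D.
\]
This diagram, called a \emph{horn}, has a cocone with vertex $N$ such that $A \nf_C^N N_3$.
\item[Base monotonicity] If $A \nf_C^N D$ and $C \to D$ factors as $C \to B \to D$, then there are $A \to A' \leftarrow B$ and $A' \to N' \leftarrow N$, commuting with the given morphisms, such that $A' \nf_B^{N'} D$.
\end{description}
\end{defi}

\begin{rem}\label{trivial}
Invariance and existence imply $A \nf_C^N C$ for all $C \to A \to N$ (cf.\ \cite[Lemma 3.12]{LRV}). Indeed, every square over the span $A \leftarrow C = C$ arises by postcomposition from the one with vertex $A$. So if one of these squares is independent, all of them are.
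\end{rem}

If transitivity holds as well, we obtain a subcategory $\cc_{\nf}$ of the arrow category $\cc^2$. It has the same objects, and a morphism from $C \to A$ to $B \to N$ is a square $A \nf_C^N B$.

\begin{defi}
We say that $\nf$ is \emph{accessible} if $\cc_{\nf}$ is accessible, and that it satisfies \emph{union} if $\cc_{\nf}$ has directed colimits and they are preserved by $\cc_{\nf} \hookrightarrow \cc^2$. It is \emph{$\NSOP_1$-like} if it is accessible and satisfies invariance, monotonicity, transitivity, symmetry, existence, $3$-amalgamation and union. It is \emph{simple} if it also satisfies base monotonicity.
\end{defi}

\section{$\NSOP_1$-like independence from pullback squares}
In this section and the next, $\ck$ is \emph{locally finitely multipresentable}, that is, finitely accessible with connected limits. Every small diagram in $\ck$ then has a \emph{multicolimit}: a set of cocones such that any cocone factors through exactly one of them, in exactly one way \cite[Theorem 4.30]{AR}. If $\ck$ is locally finitely presentable, this set consists of the colimit alone.

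We fix a class $\cm$ of monomorphisms that contains the isomorphisms and is closed under composition. Pullbacks are taken in $\ck$.

\begin{defi}
The class $\cm$ is \emph{multicubic} if the following hold.
\begin{itemize}
\item[(M1)] If $f$ and $fg$ are in $\cm$, then so is $g$.
\item[(M2)] The pullback of a cospan in $\cm$ lies in $\cm$.
\item[(M3)] For every span in $\cm$, some member of its multipushout lies in $\cm$ and is a pullback square.
\item[(M4)] For every horn of pullback squares in $\cm$, some member of its multicolimit lies in $\cm$ and makes the square $(C, A, N_3, N)$ a pullback.
\end{itemize}
It is \emph{continuous} if $\ck_\cm$ is closed under directed colimits in $\ck$. This means that the coprojections are in $\cm$, as is the morphism induced by any cocone in $\cm$. It is \emph{accessible} if $\ck_\cm$ is accessible.
\end{defi}

We calculate with elements in the usual way. Put $UL = \coprod_G \ck(G, L)$, where $G$ ranges over a set of representatives of the finitely presentable objects of $\ck$.

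\begin{lemma}\label{elements}
The functor $U: \ck \to \Set$ preserves monomorphisms, pullbacks and directed colimits. Subobjects $K, K'$ of $L$ satisfy $K \leq K'$ if and only if $UK \subseteq UK'$.
\end{lemma}
\begin{proof}
The preservation properties hold for each $\ck(G, -)$ and pass to disjoint unions. Suppose that $UK \subseteq UK'$, and write $K$ as a directed colimit of finitely presentable objects $G_i$. Each $G_i \to L$ lifts uniquely to $K'$, so the lifts form a cocone and induce $K \to K'$ over $L$. The converse is clear.
\end{proof}

From now on we omit $U$ and treat subobjects as subsets. Pullbacks become intersections or preimages and, for continuous $\cm$, directed colimits in $\ck_\cm$ become unions. Write $(L, K)$ for an object $K \to L$ of $\cp$. By (M2),
\begin{equation}\label{morphisms}\tag{$*$}
\begin{gathered}
\text{a morphism $(L, K) \to (L', K')$ of $\cp$ is the same as}\\
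\text{a morphism $h: L \to L'$ in $\cm$ with $h^{-1}(K') = K$.}
\end{gathered}
\end{equation}

\begin{propo}\label{key}
Suppose that $\cm$ is continuous and satisfies \textup{(M2)}.
\begin{enumerate}
\item The category $\cp$ has directed colimits, computed componentwise.
\item If $L$ is $\lambda$-presentable in $\ck_\cm$, then every $(L, K)$ is $\lambda$-presentable in $\cp$.
\item If $\ck_\cm$ is $\lambda$-accessible, then so is $\cp$.
\end{enumerate}
\end{propo}
\begin{proof}
(1) Given a directed diagram $(L_i, K_i)$ in $\cp$, let $L = \bigcup_i L_i$ and $K = \bigcup_i K_i$ be the colimits of its components. By continuity, $K \to L$ is in $\cm$. The coprojections are in $\cp$ because
\[
K \cap L_i = \bigcup_{j \geq i} (K_j \cap L_i) = K_i.
\]
A cocone in $\cp$ with vertex $(L', K')$ induces a unique $h: L \to L'$ in $\cm$, and $h$ is in $\cp$ because
\[
h^{-1}(K') = \bigcup_i \big(h^{-1}(K') \cap L_i\big) = \bigcup_i K_i = K.
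\]

(2) Let $l_i: (L'_i, K'_i) \to (L', K')$ be a $\lambda$-directed colimit in $\cp$, and let $h: (L, K) \to (L', K')$. By (1) and the presentability of $L$, we have $h = l_i g$ for some $i$ and some $g: L \to L'_i$ in $\cm$. Then
\[
g^{-1}(K'_i) = g^{-1}\big(l_i^{-1}(K')\big) = h^{-1}(K') = K,
\]
so $g$ is in $\cp$ by \eqref{morphisms}. The factorization is essentially unique, since the $l_i$ are monomorphisms.

(3) Given $(L, K)$, write $L$ as a $\lambda$-directed colimit of $\lambda$-presentable objects $L_i$ in $\ck_\cm$. By (M2) the pairs $(L_i, K \cap L_i)$ form a $\lambda$-directed diagram in $\cp$. Its colimit is $(L, K)$ by (1), and its objects are $\lambda$-presentable by (2). Up to isomorphism there is only a set of pairs with a $\lambda$-presentable first entry, because subobjects are subsets.
\end{proof}

\begin{repeated-theorem}[Theorem \ref{nsop}]
Let $\cm$ be a multicubic, continuous and accessible class of monomorphisms in a locally finitely multipresentable category $\ck$. The pullback squares form an $\NSOP_1$-like independence relation on $\ck_\cm$. Moreover, if $\ck_\cm$ is $\lambda$-accessible then so is $\cp$.
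\end{repeated-theorem}
\begin{proof}
Here $A \nf_C^N B$ says that $A \cap B = C$ in $N$. This condition is symmetric, and is unaffected by isomorphisms and by enlarging $N$. Monotonicity holds because $C \subseteq A \cap B' \subseteq A \cap B$. Transitivity holds because $A \cap D = A \cap N \cap D = A \cap B = C$. Existence and $3$-amalgamation are given by (M3) and (M4). Union and accessibility, with the same $\lambda$, are given by Proposition \ref{key}.
\end{proof}

\begin{rem}
In Proposition \ref{key}, elements serve only to show that subobjects form a set and that intersections distribute over directed unions. The proof therefore also covers the variant noted in \cite[Section 3]{KR}, where $\ck$ is locally presentable and pullbacks commute with directed colimits of morphisms in $\cm$.
\end{rem}

\begin{exam}
Let $\cm$ be the class of monomorphisms of $R$-modules, and let $I$ be a left ideal of $R$ that is not finitely generated. By Proposition \ref{key}(2), the pair $(R, I)$ is finitely presentable in $\cp$. It is not finitely presentable in $(\ck_\cm)^2$, where it is the directed union of the pairs $(R, J)$ with $J \subseteq I$ finitely generated. This explains why an argument that first establishes presentability in the arrow category has to enlarge $\lambda$.
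\end{exam}

\section{Simple independence from pullback squares}
The additional steps for Theorem \ref{simple} are already short in \cite[Sections 4 and 5]{KR}. We follow the same arguments, and include them for completeness.

\begin{defi}
A multicubic class $\cm$ is \emph{strongly multicubic} if there is a factorization system $(\ce, \cm)$, with $\ce$ a class of epimorphisms, such that the following holds.
\begin{itemize}
\item[(M5)] Consider a commuting diagram in $\cm$
\[
\xymatrix@=1.2pc{
  A \ar[r] & A' \ar[r] & N \\
  C \ar[u] \ar[r] & B \ar[u] \ar[r] & D \ar[u]
}
\]
whose left square factors through a member $P$ of the multipushout of $A \leftarrow C \to B$ by a morphism $P \to A'$ in $\ce$. If the outer rectangle is a pullback, so is the right square.
\end{itemize}
\end{defi}

\begin{repeated-theorem}[Theorem \ref{simple}]
Let $\cm$ be a strongly multicubic and continuous class of monomorphisms in a locally finitely multipresentable category $\ck$. If $\cm$ is accessible, or if $\ck$ is locally finitely presentable, then the pullback squares form a simple independence relation on $\ck_\cm$.
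\end{repeated-theorem}
\begin{proof}
For base monotonicity, suppose that $A \nf_C^N D$ and $C \to B \to D$. The square $(C, A, B, N)$ factors through a member $P$ of the multipushout of $A \leftarrow C \to B$. Let $P \to A' \to N$ be the $(\ce, \cm)$-factorization. By (M1) the morphisms $A \to A' \leftarrow B$ are in $\cm$, and (M5) gives $A' \nf_B^N D$.

In view of Theorem \ref{nsop}, it remains to show that $\cm$ is accessible when $\ck$ is locally finitely presentable. Let $G \to Q$ be in $\ce$, with $G$ finitely presentable in $\ck$. Such objects $Q$ form a set up to isomorphism, as locally presentable categories are co-wellpowered \cite[Theorem 1.58]{AR}. They are finitely presentable in $\ck_\cm$. Indeed, given $Q \to \bigcup_i L_i$ in $\cm$, its restriction to $G$ factors through some $L_i$. The diagonal fill-in then gives a factorization $Q \to L_i$, which is in $\cm$ by (M1).

Now write any $L$ as a directed colimit in $\ck$ of finitely presentable objects $G_i$, and take $(\ce, \cm)$-factorizations $G_i \to Q_i \to L$. By the diagonal fill-in and (M1), the $Q_i$ form a directed diagram in $\ck_\cm$. Their union contains every element of $L$, so it is $L$. Thus $\ck_\cm$ is finitely accessible.
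\end{proof}

\section{Canonicity without the existence axiom}
In this section $\cc$ is an AECat and $\nf$ is an $\NSOP_1$-like independence relation on it. We use two standard facts: every object of an accessible category is $\lambda$-presentable for some $\lambda$, and an accessible category is $\lambda$-accessible for arbitrarily large regular $\lambda$ \cite[Corollary 2.14]{AR}.

The proof combines two known techniques. One is to compare two relations by applying local character to a long independent sequence, as in the stable canonicity theorems of \cite{BGKV}, \cite[Theorem 9.1]{LRV} and the appendix of \cite{LRV1}. The other is to iterate $3$-amalgamation along such a sequence, which goes back to \cite{KP} and was adapted to AECats in \cite{K, K1}. The point here is that the first technique works without base monotonicity, and that it produces the sequences needed by the second.

\begin{lemma}\label{chains}
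Let $M$ be the colimit of a nonempty chain $(M_i)$ under $C$, and let $A \to N \leftarrow M$ commute under $C$. If $A \nf_C^N M_i$ for all $i$, then $A \nf_C^N M$.
\end{lemma}
\begin{proof}
By Remark \ref{trivial}, the arrows $C \to M_i$ form a chain in $\cc_{\nf}$. By hypothesis and symmetry, it has a cocone in $\cc_{\nf}$ with vertex $A \to N$. By union, its colimit is $C \to M$, so the induced square is independent.
\end{proof}

\begin{defi}
A \emph{$\nf$-sequence} of length $\kappa$ for $C \to B$ is a continuous chain $(M_i)_{i \leq \kappa}$ with $M_0 = C$, together with morphisms $b_i: B \to M_{i+1}$ such that $B_i \nf_C^{M_{i+1}} M_i$ for all $i < \kappa$. Here $B_i$ stands for $B$ embedded by $b_i$.
\end{defi}

Such sequences exist in every length: use existence at successors and colimits at limits.

\begin{lemma}\label{long}
For every span $A \leftarrow C \to B$ there is a regular cardinal $\kappa$ with the following property. If $(M_i, b_i)$ is a $\nf$-sequence of length $\kappa$ for $C \to B$, and $A \to N \leftarrow M_\kappa$ commutes under $C$, then $A \nf_C^N B_i$ for some $i < \kappa$.
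\end{lemma}
\begin{proof}
Choose $\lambda$ such that $\cc_{\nf}$ is $\lambda$-accessible and $A, C$ are $\lambda$-presentable in $\cc$. Up to isomorphism, $\cc_{\nf}$ has only a set of $\lambda$-presentable objects. Choose a regular $\kappa$ such that their domains are all $\kappa$-presentable in $\cc$.

Write $M_\kappa \to N$ as a $\lambda$-directed colimit of $\lambda$-presentable objects in $\cc_{\nf}$. By union, this colimit is componentwise. So the diagram contains an object $M' \to N'$ such that $C \to M_\kappa$ factors through $M'$ and $A \to N$ factors through $N'$. Since $M'$ is $\kappa$-presentable, $M' \to M_\kappa$ factors through some $M_i$ with $i < \kappa$. These factorizations commute under $C$, because all morphisms are monomorphisms. We now have
\[
B_i \nf_C^{M_\kappa} M' \qquad \text{and} \qquad M_\kappa \nf_{M'}^N N'.
\]
The first follows from $B_i \nf_C^{M_{i+1}} M_i$ by monotonicity and invariance. The second is the coprojection, up to symmetry. Transitivity gives $B_i \nf_C^N N'$, and then monotonicity and symmetry give $A \nf_C^N B_i$.
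\end{proof}

\begin{repeated-theorem}[Theorem \ref{canonicity}]
Any two $\NSOP_1$-like independence relations on an AECat coincide.
\end{repeated-theorem}
\begin{proof}
Call the relations $\nf$ and $\nf^*$. We first show that over every span $A \leftarrow C \to B$ there is a square that is independent for both. Take $\kappa$ from Lemma \ref{long} and a $\nf$-sequence of length $\kappa$ for $C \to B$. Existence for $\nf^*$ gives a square $A \nf_C^{*,N} M_\kappa$. By the lemma $A \nf_C^N B_i$ for some $i$, and by monotonicity also $A \nf_C^{*,N} B_i$.

Now suppose that $A \nf_C^{*,X} B$, and take $\kappa$ from Lemma \ref{long} for $\nf$ and this span. Applying the previous paragraph to $B \leftarrow C \to M_i$ at each successor step, we obtain $(M_i, b_i)$ of length $\kappa$ that is both a $\nf$-sequence and a $\nf^*$-sequence. We construct a continuous chain $(N_i)_{i \leq \kappa}$ with $N_0 = A$, and compatible morphisms $M_i \to N_i$, such that
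\[
A \nf_C^{*,N_i} M_i.
\]
For $i = 0$ this is Remark \ref{trivial}. At limits we take colimits and use invariance and Lemma \ref{chains}. At successors we let $N_{i+1}$ be given by $3$-amalgamation for the horn
\[
A \nf_C^{*,X} B, \qquad A \nf_C^{*,N_i} M_i, \qquad B_i \nf_C^{*,M_{i+1}} M_i.
\]
This also provides a morphism $X \to N_{i+1}$ that restricts to the chain morphism on $A$ and to $b_i$ on $B$.

By Lemma \ref{long}, we have $A \nf_C^{N_\kappa} B_i$ for some $i$. That square is the original one followed by $X \to N_{i+1} \to N_\kappa$, so invariance gives $A \nf_C^X B$. Exchanging the two relations gives the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{canonical}]
In both theorems $\ck_\cm$ is accessible, has directed colimits and consists of monomorphisms. So Theorem \ref{canonicity} applies.
\end{proof}

\begin{rem}
Theorem \ref{canonicity} is a uniqueness statement for relations on commuting squares. Under the existence axiom, \cite[Theorem 1.1]{K1} also identifies the relation in terms of long Kim-dividing. We do not claim that the axiom can be dropped from that identification.
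\end{rem}

\end{document}
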